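# NUCLEON DISTRIBUTION AMPLITUDES AND OBSERVABLES TO ALL ORDERS OF THE APPELL EXPANSION

Claude

*Autonomous unpublished manuscript*

## I. INTRODUCTION

At large momentum transfer, the helicity-conserving nucleon form factors are convolutions of a hard kernel with the nucleon distribution amplitude [1,2]. Normalized to unit integral, this amplitude has the expansion

$$
\Phi(x_i,Q^2)=\Phi_{\rm as}(x_i)\sum_{n=0}^\infty B_n\tilde\Phi_n(x_i)\,L^{\gamma_n},\qquad 
\Phi_{\rm as}=120x_1x_2x_3,\qquad L=\frac{\alpha_s(Q^2)}{\alpha_s(\mu^2)},\tag{1}
$$

where the $\tilde\Phi_n$ are combinations of Appell polynomials. QCD sum rules constrain only the first few coefficients. They led to the CZ [2], COZ [3] and GS [4] models.

Stefanis and Bergmann [5,6] scanned the second-order amplitudes compatible with the sum rules. They found an "orbit" in the plane of $B_4$ and $R=-G_M^n/G_M^p$, running from their heterotic solution at $R\approx0.1$ up to $R=0.4881$. They assumed that this pattern governs every order of truncation, while other authors found higher-order terms to be large [7,8]. Lattice moments [9] and the one-loop hard kernel [10,11] have since become available, but the analyses [10,11] still stop at second-order polynomials. The objection that the exchanged gluons are not really hard [12] has also been examined model by model [13]. To our knowledge, it has not been established what finitely many moments imply for the form factors once the truncation is removed.

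We solve this problem at leading twist and leading order in $\alpha_s$. Fix the moments through any order, and let the rest of the series have norm at most $\varepsilon$. Then

$$
R\le \frac12-\frac{D_\varepsilon}{2I_p},\tag{2}
$$

where $I_p>0$ is the reduced proton form factor and $D_\varepsilon$ is the minimum of an explicit quadratic form on an ellipsoid in three variables. *There is no other restriction on the two form factors.* The second-order version of Eq. (2) gives $0.4882$ at the top of the empirical orbit.

At truncation order $M$, a remainder of norm $\sim M^{-2}$ can move the form factors anywhere below this ceiling, whereas crossing it costs a norm $\sim1/\ln M$. Thus the assumption of Ref. [5] holds for the ceiling of the orbit, up to logarithms, and fails for the position on it. We also obtain all-order relations for the axial and $N$–$\Delta$ form factors, and a bound on the hard-gluon contribution valid for every amplitude of finite norm.

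## II. CALCULATIONAL METHOD

Amplitudes are real but, like those of Refs. [2–6], need not be positive. We write $[dx]=d^3x\,\delta(1-\sum x_i)$, $\bar x_i=1-x_i$, and

$$
\hat\Phi(x_1,x_2,x_3)=\Phi(x_3,x_2,x_1),\qquad \|\Phi\|^2=\int[dx]\,\frac{\Phi^2}{\Phi_{\rm as}} .
$$

We call $\hat\Phi$ the mirror image of $\Phi$.

The leading-order kernel [1,2] is a finite sum of separable terms. Define

$$
a_{ij}=\int\frac{[dx]\,\Phi}{\bar x_i^2x_j},\qquad b_{ij}=\int\frac{[dx]\,\Phi}{x_i\bar x_ix_j}\qquad(i=1,3;\ j\ne i).
$$

For helicities $(\uparrow\downarrow\uparrow)$, the contribution $\tau_i$ of a current attached to quark $i$ is

$$
\tau_1=a_{12}^2+a_{13}^2-b_{32}(a_{12}+a_{13}),\qquad \tau_2=b_{13}b_{31},\qquad \tau_3(\Phi)=\tau_1(\hat\Phi).\tag{3}
$$

The proton components $uud$, $udu$, $duu$ have amplitudes $\Phi$, $-(\Phi+\hat\Phi)$, $\hat\Phi$. Writing each form factor as $Q^4G=(4\pi\alpha_s)^2f_N^2\,I/54$, one has

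$$
I_u=2\big[\tau_1(\Phi)+\tau_1(\Phi+\hat\Phi)+\tau_2(\Phi)\big],\qquad I_d=2\tau_1(\hat\Phi)+\tau_2(\Phi+\hat\Phi),\tag{4}
$$

with $I_p=(2I_u-I_d)/3$ and $I_n=(I_d-I_p)/2$.

Since $b_{12}+b_{13}=b_{31}+b_{32}$, we may put

$$
b_{13}=c+s+t,\quad b_{31}=c+s-t,\quad b_{12}=c-s-t,\quad b_{32}=c-s+t .
$$

The form factors therefore depend on seven numbers, $a=(a_{12},a_{13},a_{32},a_{31})$ and $b=(c,s,t)$. We now evaluate them at every order.

Let *level* $N$ consist of the amplitudes $\Phi_{\rm as}p$, with $p$ a polynomial of degree $N$, that are orthogonal to all those of lower degree. The moments through order $K$ fix exactly the levels $N\le K$. Put $x=x_1$, $r=1-x$, $x_2=rz$ and

$$
k=N-n,\qquad\lambda_n=(n+1)(n+2),\qquad\Lambda_N=(N+2)(N+3),
$$

so that $\Lambda_N-\lambda_n=(k+1)(N+n+4)$. The standard orthogonal basis of level $N$ (see Ref. [14]) and its squared norms are

$$
\Psi_{Nn}=\Phi_{\rm as}\,r^nC_n^{3/2}(2z-1)P_k^{(2n+3,1)}(2x-1),\qquad 
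h_{Nn}=\frac{30\lambda_n(k+1)}{(2n+3)(2N+5)(N+n+4)},\tag{5}
$$

for $0\le n\le N$. Abbreviating the Jacobi polynomial by $P$, we need

$$
\int_0^1 zC_n^{3/2}dz=\frac12,\qquad \int_0^1xr^nP\,dx=\frac{k+1}{\lambda_n},\qquad X\equiv\int_0^1r^{n+1}P\,dx=\frac{1+(-1)^k}{N+n+4}.\tag{6}
$$

The first integral follows by parts, since $C_n^{3/2}$ is the derivative of a Legendre polynomial. Rodrigues' formula turns the second into $(n+3)_kB(k+2,n+1)/k!$. For the third, apply Green's identity to $P$ and $y=1/(xr^{n+2})$, which satisfy

$$
(x^2r^{2n+4}P')'=-k(k+2n+5)xr^{2n+3}P,\qquad (x^2r^{2n+4}y')'=2(n+2)r^{n+1}-\lambda_nxr^n .
$$

The only boundary term comes from $P|_{x=0}=(-1)^k(k+1)$. This gives $(k+1)(N+n+4)X=(k+1)[1+(-1)^k]$.

As $[dx]=r\,dx\,dz$, it follows that on $\Psi_{Nn}$

$$
a_{13}=(-1)^na_{12}=\frac{60(k+1)}{\lambda_n},\qquad b_{13}=(-1)^nb_{12}=\frac{60[1+(-1)^k]}{N+n+4}.\tag{7}
$$

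The same formulas with $1\leftrightarrow3$ hold on $\hat\Psi_{Nn}$. Hence $c$ receives contributions only from even levels, $s$ only from the mirror-symmetric part of odd levels, and $t$ only from their antisymmetric part. These three functionals are mutually orthogonal.

To find their norms we need $b_{31}$ in the same basis as $b_{13}$. For $\Phi_{\rm as}p$ in level $N$,

$$
\Lambda_Nb_{13}=120\int_0^1dy\,\big[p(1-y,y,0)+y\,p(0,y,1-y)\big].\tag{8}
$$

Indeed, on $\Psi_{Nn}$ the integral is $\frac12[(k+1)+\lambda_nX+(-1)^k(k+1)]=\frac12\Lambda_NX$. Evaluating the mirror image of Eq. (8) on $\Psi_{Nn}$ with $n$ odd gives $b_{31}=(\lambda_n/\Lambda_N)b_{13}$.

Set $\omega_N=240(2N+5)/\Lambda_N$. Equations (5) and (7) now give $\|b_{13}\|_N^2=2\omega_N(S_1+S_2)$ and, for odd $N$, $\langle b_{13},b_{31}\rangle_N=2\omega_NS_2$. Here

$$
S_1=\sum_n\Big(\frac1{n+1}+\frac1{n+2}\Big),\qquad S_2=\sum_n\Big(\frac1{N-n+1}-\frac1{N+n+4}\Big),
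$$

with $0\le n\le N$ and $N-n$ even. In terms of the harmonic number $H=H_{N+2}$, the pair $(S_1,S_2)$ is $(H,\,H/2)$ for even $N$ and $(H-1,\,H/2-1/\Lambda_N)$ for odd $N$. On their respective levels, therefore,

$$
\|c\|_N^2=3\omega_NH,\qquad \|s\|_N^2=\omega_N\Big(2H-1-\frac2{\Lambda_N}\Big),\qquad \|t\|_N^2=\omega_N(H-1).\tag{9}
$$

These fall like $\ln N/N$. In contrast,

$$
\|a_{ij}\|_N^2=120(2N+5)\sum_{n=0}^N\frac{(2n+3)(\Lambda_N-\lambda_n)}{\lambda_n^3}=O(N^3).\tag{10}
$$

On amplitudes of order at most $M$, the norm of $b$ is thus $O(\ln M)$ and that of $a$ is $O(M^2)$.

Next consider evolution. It acts as $L^{\Gamma/\beta_0}$, with $\beta_0=11-2n_f/3$ and [14]

$$
\Gamma=\frac83\sum_{ij=12,23,13}\big(H_{n_{ij}+1}-1\big)+\frac83\sum_{ij=12,23}\Big(\frac14-\frac1{2\lambda_{n_{ij}}}\Big).
$$

The self-adjoint operator $n_{ij}$ has eigenvalue $n$ in the basis (5) adapted to the pair $ij$. On level $N$ the Casimir relation reads $\sum_{ij}\lambda_{n_{ij}}=\Lambda_N$.

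As a function of $\lambda_n$, the quantity $H_{n+1}$ is concave, because its successive slopes are $1/[2(n+2)^2]$. Thus $H_{n+1}-1\ge(H_{N+1}-1)(\lambda_n-2)/(\lambda_N-2)$ for $n\le N$. Summing over pairs and using $\Lambda_N-6\ge\lambda_N-2$ gives the lower bound in

$$
\tfrac83(H_{N+1}-1)\le\Gamma\le8(H_{N+1}-1)+\tfrac43 .\tag{11}
$$

The upper bound holds term by term.

Finally, we show that the four components of $a$ can be adjusted independently. *For large $M$ and every $v\in\mathbb R^4$ there is an amplitude $\chi_v$, linear in $v$ and contained in the levels $M/2<N\le M$, such that*

$$
a(\chi_v)=v,\qquad \|\chi_v\|=O(|v|M^{-2}),\qquad b(\chi_v)=O(|v|M^{-2}\ln M).\tag{12}
$$

We use the classical bound [15], valid for fixed $\alpha,\beta\ge-1/2$,

$$
|P_k^{(\alpha,\beta)}(2x-1)|\le Ck^{-1/2}(r+k^{-2})^{-\alpha/2-1/4}(x+k^{-2})^{-\beta/2-1/4}.
$$

For $n=0,1$ it implies

$$
J\equiv\int_0^1\sqrt{r/x}\;r^n|P|\,dx=O(1),\tag{13}
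$$

since each end of the interval contributes $k^{-1/2}O(k^{1/2})$. For $\Phi=\Phi_{\rm as}p$ one has $|a_{3j}|\le120\int[dx]\,|p|/\bar x_3$. Moreover $\int_0^r dx_2/\bar x_3=\ln(1/x)\le\sqrt{r/x}$. Hence $a_{31}$ and $a_{32}$ are $O(1)$ on $\Psi_{N0}$ and $\Psi_{N1}$.

On the same two states, Eq. (7) gives $(a_{12},a_{13})=30(N+1)(1,1)$ and $10N(-1,1)$. The matrix of $a$ on $\Psi_{N0},\Psi_{N1},\hat\Psi_{N0},\hat\Psi_{N1}$ is therefore $N$ times a fixed invertible matrix, plus $O(1)$.

Let each level in $(M/2,M]$ supply an equal share of $v$. The required coefficients are $O(|v|M^{-2})$. There are $O(M)$ levels and $h_{Nn}=O(1/M)$, which proves the norm estimate in Eq. (12). The estimate for $b$ follows from Eq. (9).

## III. MODELING THE NUCLEON DISTRIBUTION AMPLITUDE

Since the $\tau_i$ are quadratic forms, Eq. (4) gives

$$
I_p=\tfrac23\tau_1(2\Phi+\hat\Phi)+\tfrac13\tau_2(\Phi-\hat\Phi).\tag{14}
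$$

The combination $2\Phi+\hat\Phi$ is already implicit in the proton kernel of Ref. [13]. Introduce the two-component vectors

$$
\mathbf g=\big(a_{32}-\tfrac12b_{12},\ a_{31}-\tfrac12b_{12}\big),\qquad \mathbf f=\big(2a_{12}-b_{32},\ 2a_{13}-b_{32}\big)+\mathbf g .
$$

Completing the squares in Eq. (3) yields

$$
I_p=\tfrac23|\mathbf f|^2-S,\qquad I_d=2|\mathbf g|^2+D,\tag{15}
$$

where

$$
S=\tfrac13\big[(3c-3s+t)^2+4t^2\big],\qquad D=(b_{13}+b_{31})^2-b_{12}^2=(c+3s+t)(3c+s-t).
$$

Consequently every amplitude with $I_p>0$ satisfies

$$
R=R_{\max}-\frac{|\mathbf g|^2}{I_p},\qquad R_{\max}=\frac12-\frac{D}{2I_p}.\tag{16}
$$

This identity explains the shape of the orbit. Table I shows that $B_4$ does not enter $D$ and enters $\mathbf g$ linearly. As long as $I_p$ varies slowly, $R$ is therefore close to a parabola in $B_4$, the form fitted in Ref. [6].

**TABLE I.** The functionals on $\Phi_{\rm as}\tilde\Phi_n$. The values of $(a_{32},a_{31})$ equal those of $(a_{12},a_{13})$, with a sign change for $n=1,4$.

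| $n$ | $\tilde\Phi_n$ | $a_{12}$ | $a_{13}$ | $c$ | $s$ | $t$ |
|---|---|---|---|---|---|---|
| 0 | $1$ | 30 | 30 | 30 | 0 | 0 |
| 1 | $x_1-x_3$ | 40/3 | 50/3 | 0 | 0 | 10/3 |
| 2 | $3(x_1+x_3)-2$ | 20 | 10 | 0 | −10 | 0 |
| 3 | $2-7(x_1+x_3)+8(x_1^2+x_3^2)+4x_1x_3$ | 80/3 | 30 | 10 | 0 | 0 |
| 4 | $x_1-x_3-\frac43(x_1^2-x_3^2)$ | −10/3 | −20/9 | 0 | 0 | 0 |
| 5 | $2-7(x_1+x_3)+\frac{14}3(x_1^2+x_3^2)+14x_1x_3$ | 5/3 | −55/9 | 5/3 | 0 | 0 |

As a check of the normalization, the polynomials $1$, $21\tilde\Phi_1$ and $7\tilde\Phi_2$ give $(I_u,I_d)/1800=(1,2)$, $(1519/9,1568/9)$ and $(539/9,196/9)$. These are the tree-level coefficients of Refs. [10,11].

Substituting the $B_n$ of Ref. [5] gives Table II. The uppermost solution of that numerical scan is the one for which $\mathbf g$ nearly vanishes.

**TABLE II.** Equation (16) for second-order models. $D$, $2|\mathbf g|^2$ and $I_p$ are in units of $10^3$.

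| Model | $D$ | $2\lvert\mathbf g\rvert^2$ | $I_p$ | $R$ | $R$ in Ref. [5] | $R_{\max}$ |
|---|---|---|---|---|---|---|
| COZ$^{\rm up}$ | 3.97 | 0.04 | 168.4 | 0.4881 | 0.4881 | 0.4882 |
| CZ | 1.13 | 2.04 | 124.8 | 0.487 | 0.487 | 0.495 |
| COZ | 4.40 | 3.23 | 144.8 | 0.474 | 0.474 | 0.485 |
| Heterotic | 8.02 | 122.7 | 165.1 | 0.104 | 0.104 | 0.476 |
| GS | 1.96 | 98.9 | 125.1 | 0.097 | 0.097 | 0.492 |

We now remove the truncation. At the scale $\mu^2$ write $\Phi=\Phi_0+\chi$. The part $\Phi_0$ contains the levels $N\le K$ and is fixed by the moments, whether from sum rules or from the lattice. The *tail* $\chi$ is an arbitrary finite sum of higher levels.

Let $b_0=(c_0,s_0,t_0)$ belong to the evolved $\Phi_0$. Let $w_c$ be the norm of the functional $\chi\mapsto c(L^{\Gamma/\beta_0}\chi)$, and define $w_s,w_t$ likewise. By Eqs. (9) and (11),

$$
w_c^2\le\sum_{N>K}\|c\|_N^2\,L^{16(H_{N+1}-1)/(3\beta_0)}<\infty\qquad(L<1),
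$$

and similarly for $s$ and $t$. Any amount of evolution thus makes $b$ a bounded functional.

**Range of the form factors.** *Let $e^{-\beta_0/4}<L<1$ and $\varepsilon>0$. As $\chi$ runs over all tails with $\|\chi\|\le\varepsilon$, the closure of the set of values $(a,b)$ at $Q^2$ is exactly $\mathbb R^4\times\mathcal E$, where*

$$
\mathcal E:\qquad\frac{(c-c_0)^2}{w_c^2}+\frac{(s-s_0)^2}{w_s^2}+\frac{(t-t_0)^2}{w_t^2}\le\varepsilon^2 .\tag{17}
$$

*In the half-plane $I_p>0$, the closure of the attainable pairs $(I_p,R)$ is exactly the region (2), with $D_\varepsilon=\min_{\mathcal E}D$.*

For three flavors the condition on $L$ allows the coupling to fall by a factor of nine, so it covers all accessible $Q^2>\mu^2$.

For the proof, note that $\Gamma$ preserves levels and mirror parity. The three evolved functionals therefore remain orthogonal, and Bessel's inequality gives $b\in\mathcal E$.

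Conversely, any interior point of $\mathcal E$ is produced by a tail of norm below $\varepsilon$: take a linear combination of the three representing vectors, truncated at sufficiently high order. At the scale $Q^2$, add the correction $\chi_v$ that brings $a$ to the desired value. By Eqs. (11) and (12), this correction has norm $O(M^{\eta-2})$ when evolved back to $\mu^2$, where $\eta=8\ln(1/L)/\beta_0<2$. Both this norm and the change in $b$ vanish as $M\to\infty$. This proves the first assertion.

At fixed $b$, the map $a\mapsto(\mathbf f,\mathbf g)$ is a bijection. By Eq. (15) the pairs $(I_p,I_d)$ then fill the quadrant $I_p\ge-S$, $I_d\ge D$. Since $S\ge0$ and $\mathcal E$ is compact, the second assertion follows. ∎

Because $D$ factorizes, the threshold for $R<1/2$ is explicit. If $D(b_0)>0$, then $D_\varepsilon>0$ precisely when

$$
\varepsilon<\min\left\{\frac{|c_0+3s_0+t_0|}{\sqrt{w_c^2+9w_s^2+w_t^2}},\ \frac{|3c_0+s_0-t_0|}{\sqrt{9w_c^2+w_s^2+w_t^2}}\right\}.\tag{18}
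$$

Reference [5] neglects the evolution of the $B_n$ in the elastic form factors. In that setting we can measure the stability of the pattern order by order.

**Stability under truncation.** *Set $L=1$. Fix target values $I_p>0$ and $I_d$, not both equal to those of $\Phi_0$. Let $\varepsilon_M$ be the least norm of a tail of order at most $M$ that produces them exactly. If $I_d>D(b_0)$, there are constants $C_1,C_2>0$ such that, for large $M$,*

$$
C_1M^{-2}\le\varepsilon_M\le C_2M^{-2}.\tag{19}
$$

*If $I_d<D(b_0)$, then*

$$
\lim_{M\to\infty}\varepsilon_M^2\ln^2M=\min_{D(b)\le I_d}\left[\frac{(c-c_0)^2}{360}+\frac{(s-s_0)^2}{240}+\frac{(t-t_0)^2}{120}\right]>0 .\tag{20}
$$

Consider first the lower bounds. A tail of norm $o(M^{-2})$ changes $a$ and $b$ by $o(1)$, so it cannot reach the target. This gives the left side of Eq. (19). Summing Eq. (9) up to $M$ gives $(w_c^2,w_s^2,w_t^2)\sim(360,240,120)\ln^2M$. Any amplitude that reaches the target has $D(b)\le I_d$, so Bessel's inequality gives the lower bound in Eq. (20).

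For the upper bounds, start from an amplitude whose $b$ has a fixed value with $D(b)<I_d$. For $(\xi,\zeta)\in[0,Z]^2$, choose $v$ so that adding $\chi_v$ would give $\mathbf f=(\xi,0)$ and $\mathbf g=(\zeta,0)$ if $b$ did not change. Provided $|v|=o(M^2/\ln M)$, Eq. (12) shows that the actual form factors are

$$
\big(\tfrac23\xi^2-S,\ 2\zeta^2+D\big)+o(1),
$$

uniformly on the square. For large fixed $Z$, each component lies below its target on one side of the square and above it on the opposite side. The Poincaré–Miranda theorem then supplies an exact solution.

In the case (19) we start from $\Phi_0$. Then $v$ is bounded and the cost is $O(M^{-2})$.

In the case (20) we pick $b$ with $D(b)<I_d$ arbitrarily near a minimizer. This is possible because the indefinite form $D$ has no local minimum. We produce this $b$ with the smallest tail of order at most $M/\ln M$. Its squared norm is asymptotic to the bracket in Eq. (20) divided by $\ln^2M$. By Eq. (10) we then need $|v|=O(M^2/\ln^3M)$, so $\chi_v$ adds only $O(\ln^{-3}M)$ to the norm. ∎

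In particular, the COZ moments are compatible with the heterotic values of both magnetic form factors, and conversely, at an arbitrarily small cost in norm. A measurement of $R$ cannot select $B_4$, as proposed in Ref. [6], without a further assumption about the end-point behavior of $\Phi$.

## IV. NUCLEON FORM FACTORS

Several relations between observables survive the removal of the truncation. The axial current [16] reverses the sign of the $\tau_2$ terms in Eq. (4). Its isovector and isoscalar $(u+d)$ form factors are therefore

$$
I_A=I_p-I_n+2(b_{13}^2+b_{31}^2),\qquad I_A^{(s)}=3(I_p+I_n)-2(b_{13}^2+4b_{13}b_{31}+b_{31}^2).\tag{21}
$$

Thus $g_A\ge G_M^p-G_M^n$ for every amplitude. By Eq. (17), the moments determine both axial form factors in terms of the magnetic ones, up to $O(\varepsilon)$. The heterotic amplitude has $b_{13}=71.50$ and $b_{31}=48.54$, which reproduces the value $g_A/G_M^p\approx1.19$ of Ref. [5].

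The helicity-1/2 $\Delta^+$ has the same mirror-symmetric amplitude $\Phi_\Delta$ in all three flavor components. Write the quark charge as $2/3$ minus the projector on $d$. The constant drops out of the transition, since the three proton components sum to zero. Up to normalization, the transition form factor is then the bilinear expression

$$
I_*=2\tau_1(\Phi_\Delta,\hat\Phi)-\tau_2(\Phi_\Delta,\Phi+\hat\Phi)=2\,\mathbf g_\Delta\cdot\mathbf g+I_*^0,
$$

where $I_*^0=-b^\Delta_{12}b_{12}-b_{13}^\Delta(b_{13}+b_{31})$ involves only the bounded functionals. Equation (16) gives

$$
|I_*-I_*^0|\le2|\mathbf g_\Delta|\sqrt{I_p\,(R_{\max}-R)},\tag{22}
$$

with equality for parallel vectors. This is an all-order form of the anticorrelation between $|G_M^n|$ and $G_M^*$ that Carlson, Gari and Stefanis observed in models [17].

We next show that the freedom found in Sec. III comes from soft gluons. The gluon virtualities, in units of $Q^2$, are:

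- $\bar x_1\bar y_1$ and $x_jy_j$ in the terms $a_{1j}^2$ of $\tau_1$;
- $x_2y_2$ and $x_3y_3$ in the remaining term of $\tau_1$;
- $x_1y_1$ and $x_3y_3$ in $\tau_2$.

Following Isgur and Llewellyn Smith [12], define the hard part by requiring both virtualities to exceed $\delta=m^2/Q^2$. The couplings may run with these virtualities. We factor out $\alpha_s^2(m^2)$, which leaves a weight between 0 and 1 in each term. With $\Phi_\pm=(\Phi\pm\hat\Phi)/2$, put

$$
\|\Phi\|_*^2=\|\Phi_+\|^2+\tfrac13\|\Phi_-\|^2 .
$$

**Hard-gluon bound.** *Every amplitude of finite norm satisfies*

$$
|I_{p,n}^{\rm hard}|\le360\,\frac{Q^2}{m^2}\,\|\Phi\|_*^2 .\tag{23}
$$

We first bound $\tau_1^{\rm hard}$. Let $T(x,y)$ be its symmetrized kernel. By Schur's test, $|\tau_1^{\rm hard}|\le\kappa\|\Phi\|^2$ if some positive function $q$ satisfies

$$
\rho(x)\equiv\frac{\Phi_{\rm as}(x)}{q(x)}\int[dy]\,|T(x,y)|\,q(y)\le\kappa .
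$$

With $\theta_j=\theta(x_jy_j-\delta)$, Eq. (3) gives

$$
|T|\le\sum_{j=2,3}\frac{\theta_j}{\bar x_1^2\bar y_1^2x_jy_j}+\frac{\theta_2\theta_3}{2x_2x_3y_2y_3}\Big(\frac1{\bar x_3\bar y_1}+\frac1{\bar x_1\bar y_3}\Big).
$$

Choose $q=120x_2x_3/\bar x_1^2$, and set $\sigma_j=\delta/x_j$ and $\sigma=\sigma_2+\sigma_3=\delta\bar x_1/(x_2x_3)$. The required integrals are

$$
\int[dy]\frac{\theta_2\,y_3}{\bar y_1^4}=\frac{(1-\sigma_2)_+^3}{6\sigma_2},\qquad \int[dy]\frac{\theta_2\theta_3}{\bar y_1^3}=\frac{(1-\sigma)_+^2}{2\sigma},
$$

and, for $\sigma<1$,

$$
\int[dy]\frac{\theta_2\theta_3}{\bar y_1^2\bar y_3}\le\int_\sigma^1\frac{dr}{r^2}\ln\frac{1-\sigma}{1-r}=\ln\frac1\sigma .
$$

In the last inequality the range $\sigma_3<y_3<r-\sigma_2$ has been shifted up by $\sigma_2$. Using $x_1\le\bar x_3$, we obtain for $\sigma<1$

$$
\delta\,\rho(x)\le x_1\big[20(2-\sigma)+60\sigma\ln(1/\sigma)\big]+30\bar x_1\le40+60e^{-4/3}<60 .
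$$

For $\sigma\ge1$ only the first sum in $T$ survives, and $\delta\,\rho\le40$.

For $\tau_2^{\rm hard}$, use $\theta_1\theta_3\le\sqrt{x_1x_3y_1y_3}/\delta$. The Cauchy–Schwarz inequality then gives

$$
|\tau_2^{\rm hard}|\le\frac{\|\Phi\|^2}\delta\int[dx]\frac{120x_2}{\bar x_1^2}=\frac{60}\delta\|\Phi\|^2 .
$$

Both forms are thus bounded by $60\|\Phi\|^2/\delta$. Equations (4) and (14) remain valid for the hard parts, because the cut respects mirror symmetry. They bound both $|I_p^{\rm hard}|$ and $|I_d^{\rm hard}|$ by $(60/\delta)(6\|\Phi_+\|^2+2\|\Phi_-\|^2)$. Since $I_n=(I_d-I_p)/2$, Eq. (23) follows. ∎

At fixed coupling the power of $\delta$ is optimal. Restrict $\Phi_{\rm as}$ to $\sqrt\delta<x_2,x_3<2\sqrt\delta$. For small $\delta$ the cut is then inactive, $I_p\sim\delta$ and $\|\Phi\|_*^2\sim\delta^2$.

Equation (23) gives a truncation error independent of the order: a tail of norm $\varepsilon$ changes the hard part by at most $360\,\varepsilon(2\|\Phi_0\|+\varepsilon)/\delta$. The small tails of Eq. (19) therefore act through soft gluons. The heterotic amplitude itself has $\|\Phi\|_*^2=6.44$. At fixed coupling, less than 15% of its proton form factor at $Q^2=10\ {\rm GeV}^2$ comes from gluons above $1\ {\rm GeV}^2$.

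The amplitude can be eliminated from the bound altogether. In the light-cone definition [1], $f_N\Phi=\int[d^2k_\perp]\psi$, with the integral cut off at $\sum k_{\perp i}^2/x_i<W^2$. In the normalization of Ref. [13], this region has volume $x_1x_2x_3W^4/(512\pi^4)$, and the valence probability is

$$
P_{3q}=\frac1{64}\int[dx][d^2k_\perp]\big(|\psi_+|^2+\tfrac13|\psi_-|^2\big)\le1 .
$$

The Cauchy–Schwarz inequality gives $f_N^2\|\Phi\|_*^2\le P_{3q}W^4/(960\pi^4)$, and evolution to higher scales only lowers the left side. For any wave function, therefore,

$$
|G_M^{\rm hard}(Q^2)|\le\Big(\frac{\alpha_s(m^2)}{3\pi}\Big)^2\frac{P_{3q}\,W^4}{m^2Q^2}.\tag{24}
$$

## V. CHARMONIUM DECAYS

The decay $J/\psi\to p\bar p$ was used in Ref. [5] to choose among the models. We show that it does not remove the freedom in Eq. (19). We again set $L=1$.

The leading-order decay amplitude [3,18] can be written as

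$$
M_0\propto\mathcal K(\Phi,\Phi)+2\mathcal K(\Phi_+,\Phi_+),\qquad 
\mathcal K(\Phi,\Phi')=\int[dx][dy]\,\frac{\Phi(x)\Phi'(y)}{\Phi_{\rm as}(x)\Phi_{\rm as}(y)}\,\frac{y_1x_3}{d_1d_3},
$$

with $d_i=x_i\bar y_i+\bar x_iy_i$. Since $y_1x_3\le d_3$ and $d_1\ge2\sqrt{x_1\bar x_1y_1\bar y_1}$,

$$
|\mathcal K(\Phi,\Phi')|\le\tfrac12\nu(\Phi)\nu(\Phi'),\qquad \nu(\Phi)=\int\frac{[dx]\,|\Phi|}{\Phi_{\rm as}\sqrt{x_1\bar x_1}} .
$$

For $n=0,1$ we have $|C_n^{3/2}|\le3$, so $\nu(\Psi_{Nn})\le3J$. Likewise $\nu(\hat\Psi_{Nn})\le3\pi J$, because $\int_0^rdx_1/\sqrt{x_1\bar x_1}\le\pi\sqrt r$. Both are $O(1)$ by Eq. (13).

For bounded $v$, the correction $\chi_v$ consists of $O(M)$ such terms with coefficients $O(M^{-2})$. Hence

$$
M_0(\Phi_0+\chi_v)=M_0(\Phi_0)+O(1/M).\tag{25}
$$

Every pair of magnetic form factors below the ceiling can thus be combined with the given moments and, to any accuracy, with the original $J/\psi$ width. The small width of the GS model is a property of that polynomial and does not follow from its small value of $R$.

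## VI. CONCLUDING REMARKS

Finitely many moments, together with a bound on the norm of the remainder, imply exactly one restriction on the two magnetic form factors: the ceiling (2). They also tie the axial form factors to the magnetic ones through Eq. (21). They determine neither the size of $G_M^p$ nor the value of $R$ below the ceiling. Agreement of a truncated model with these two quantities therefore tests its assumed end-point behavior along with its moments. The hard-gluon part, by contrast, is stable under truncation and obeys the bounds (23) and (24).

These results concern the leading-twist, leading-order kernels. We have not treated the sizable one-loop corrections [10,11], power corrections or the $\chi_{cJ}$ decays. Requiring $\Phi\ge0$ would preserve all the inequalities but could reduce the attainable region.
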